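\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\refbr}[1]{(\ref{#1})}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\EE}{{\cal E}}
\newcommand{\PP}{{\cal P}}
\newcommand{\KK}{{\cal K}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\begin{document}

\begin{center}
{\LARGE Sewing of Scalar String Vertices with Arbitrary Orthogonal Twists
and Any Number of Legs and Loops}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The closed form of the sewn vertex for four ${\bf Z}_2$-twisted scalars was
inferred by Engberg, Nilsson and Westerberg from finitely many oscillator
levels. Here we prove that sewing converges absolutely and gives the geometrical
vertex at all levels, for any number of legs and loops and for arbitrary twists
in $O(d)$. The twists need neither commute nor have finite order. For $n$ pairs
of twisted legs on the sphere we also evaluate the sewing determinant. It is an
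isomonodromic tau function times a finite determinant of periods.
\end{abstract}

\section{Introduction}

Twisted scalar fields, which return rotated by an orthogonal matrix when carried
around a point of the world sheet, describe strings on orbifolds \cite{DFMS} and
strings stretched between branes at angles \cite{Pes}. In non-abelian orbifolds
the rotations do not commute. For generically oriented branes they are moreover
of infinite order, and already the classical solution is a substantial problem
\cite{FP}. It is therefore desirable to have an operator construction of twisted
vertices that makes no assumption about the twist group.

Sewing has two steps. One first performs a gaussian sum over intermediate
states, and then expresses the resulting infinite-dimensional matrices through
functions on the sewn surface. For untwisted scalars both steps are under
control \cite{AGMV,LPP,MT}. Abelian twists along the $B$-cycles \cite{RS} and
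fermions on a twisted handle \cite{TZ} have been treated as well. For four
twisted legs, the fermionic vertex was obtained by a recursive algorithm in
ref.~\cite{ENS} and analytically in ref.~\cite{NS}. The algorithm was carried
over to four ${\bf Z}_2$-twisted scalars in ref.~\cite{ENW}, using results of
ref.~\cite{SW}, and a closed form was proposed there. Its proof was left open,
as were six or more twisted legs, twisted loops and higher twists.

Much is known about twist correlators from other methods. For abelian twists the
stress tensor method gives the ground state correlators \cite{DFMS,Zam,ADGN},
and a path integral generating function for all excited states at tree level is
given in ref.~\cite{Pes}. Permutation twists can be handled on a finite covering
surface, and are known to be related to isomonodromic tau functions
\cite{Kor,GM}. These methods do not address the convergence of the sum over
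states. Convergence has been proved at all genera for untwisted $C_2$-cofinite
vertex operator algebras \cite{Gui}. In the twisted case Tan \cite{Tan} recently
proved it at genus zero for finite abelian groups, under cofiniteness
assumptions, and Du \cite{Du} has taken a first step towards finite non-abelian
groups.

In this paper we consider only free scalars, but remove all restrictions on the
twist group, the number of legs and the genus. We show that sewing converges
whenever the sewing discs are disjoint, and we carry out the second step at all
levels, see eq.~\refbr{main}. For $2n$ legs with arbitrary pairwise opposite
twists on the sphere we then find the determinant in closed form,
eq.~\refbr{det}. To our knowledge both results are new for general twists, for
which there is no finite covering surface. The convergence proof uses a twisted
version of Grunsky's inequality \cite{Gru}. The idea that such a positivity
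property controls the composition of gaussian states is due to Segal and Neretin
\cite{Seg,Ner}. The representation of tau functions by fermionic Fredholm
determinants \cite{GL} is a close relative of eq.~\refbr{det}.

The paper proceeds as follows. Section two defines the vertices and performs the
first step. The second step is taken in section three. Section four contains the
closed form for $2n$ legs, and as special cases the formula of ref.~\cite{ENW}
and its extension to non-commuting reflections. Section five contains some final
comments.

\section{Sewing of String Vertices with Arbitrary Twists}

Let $V={\bf C}^d$, with the bilinear product $u\cdot v$ and the hermitian norm
$|v|$. For a real orthogonal matrix $g$ and real $r$, let $V_r$ be the space on
which $g=e^{2\pi ir}$ and $P_r$ the orthogonal projection onto it. A chiral
scalar with twist $g$ has the expansion
\begin{equation}
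i\partial\hat x(z)=\sum_r\hat c_r z^{-r-1},\qquad
[u\cdot\hat c_r,v\cdot\hat c_{r'}]=r\,\delta_{r+r',0}\,u\cdot v
\quad(u\in V_r,\ v\in V_{r'}),
\end{equation}
where $\hat c_r$ takes values in $V_{-r}$. The zero mode is a real momentum
$k\in V_0$. All Fock states are obtained by differentiating the coherent states
\begin{equation}
|s,k\rangle=\exp\Big(\sum_{r>0}s_r\cdot\hat c_{-r}/\sqrt r\Big)|k\rangle,
\qquad s_r\in V_{-r},
\end{equation}
in which finitely many $s_r$ are non-zero.

Consider a compact, possibly disconnected, Riemann surface $\Sigma$ with legs at
points $p_i$ and local coordinates $z_i$. Let $\EE$ be the complexification of a
flat $O(d)$ bundle on $\Sigma^\circ=\Sigma\setminus\{p_i\}$. We fix a real
orthonormal flat frame along each positive $z_i$-axis and call the monodromy in
this frame $g_i$. Near $p_i$ a holomorphic $\EE$-valued one-form is $\om=df_i$,
with
\begin{equation}\label{exp}
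f_i=k_i\log z_i+\sum_{r>0}\frac{t_{i,r}z_i^{r}-s_{i,r}z_i^{-r}}{\sqrt r},
\qquad k_i\in V_0,\quad t_{i,r}\in V_r,\quad s_{i,r}\in V_{-r}.
\end{equation}
We call $s$ the polar part and $t$ the regular part of $\om$, and write
$s\cdot t=\sum_{i,r}s_{i,r}\cdot t_{i,r}$.

A chiral vertex needs two more data. The first replaces the choice of
$A$-cycles. Let $\PP\subset H^1(\Sigma^\circ,\EE)$ consist of the classes with
compactly supported representatives. By Poincar\'e duality
$\int\alpha\wedge\alpha'$, with the dot product understood, is a symplectic form
on $\PP$. We choose a lagrangian subspace $\Lambda\subset\PP$ with
$\bar\Lambda=\Lambda$.

The second is a flow of momentum $\beta$. This is a finite sum of oriented
paths, each carrying a real flat section of $\EE$. Its boundary vanishes, except
that a path carrying $k_i\in V_0$ leaves $p_i$ along the positive $z_i$-axis.
(A vector orthogonal to $V_0$ can be absorbed by a loop around $p_i$, because
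$1-g_i$ is invertible on such vectors.) Let $\delta_\beta$ be the closed current
defined by $\int\alpha\wedge\delta_\beta=\int_\beta\alpha$. We say that $\om$ is
{\em normalized with flow $\beta$} if
\begin{equation}\label{norm}
[\om-2\pi i\,\delta_\beta]\in\Lambda .
\end{equation}
Its residues are then the $k_i$.

Let $\Sigma_\rho$ be $\Sigma$ with disjoint discs $|z_i|<\rho_i$ removed, and
deform $\beta$ so that only the radial paths enter these discs. Integrals along
$\beta$ are regularized by
\begin{equation}\label{reg}
\int_\beta\om=\int_{\beta\cap\Sigma_\rho}\om+\sum_ik_i\cdot f_i(\rho_i),
\end{equation}
where the $k_i$ are the momenta of $\beta$. This does not depend on the radii.

We will use two identities. Let $\om$ and $\om'$ be holomorphic near
$\Sigma_\rho$ and normalized with flows $\beta$ and $0$, respectively. Their
polar parts may be infinite. If $\alpha$ and $\alpha'$ are closed, have classes
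in $\Lambda$, and $\alpha=dh_i$ near the boundary circles, then Stokes' theorem
and the isotropy of $\Lambda$ give
\[
\int_{\Sigma_\rho}\alpha\wedge\alpha'=-\sum_i\oint_{|z_i|=\rho_i}h_i\cdot\alpha'.
\]
Take $\alpha=\om'$ and $\alpha'=\om-2\pi i\delta_\beta$. Since
$\om'\wedge\om=0$ and $\sum_i\oint f'_i\cdot\om=2\pi i(s\cdot t'-s'\cdot t)$, we
obtain the bilinear identity
\begin{equation}\label{bil}
s'\cdot t-s\cdot t'=-\int_\beta\om'.
\end{equation}
Because $\Lambda$ is real we may also take $\alpha'=\bar\om'$, which gives the
area identity
\begin{equation}\label{area}
\sum_{i,r}\left(|s'_{i,r}|^2\rho_i^{-2r}-|t'_{i,r}|^2\rho_i^{2r}\right)
=\frac{i}{2\pi}\int_{\Sigma_\rho}\om'\wedge\bar\om'\ \geq 0 .
\end{equation}

For every finite $s$ and every $\beta$ there is exactly one normalized form
$\om_{s,\beta}$ on $\Sigma^\circ$ with polar part $s$. Uniqueness follows from
eq.~\refbr{area} with $s'=0$. For existence, consider a component of genus
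$\gamma$ and put $\ell=\sum_i{\rm rank}(1-g_i)$. Extend $\EE$ over $p_i$ by
taking the sections $vz_i^r$, with $v\in V_r$ and $0\leq r<1$, as generators.
The extension has degree $-\ell/2$. Its holomorphic sections are flat, by the
maximum principle, and we denote the dimension of their space by $h^0$. By Serre
duality the only obstruction to prescribing $s$ and $k$ is the condition
$\sum_ik_i\cdot v(p_i)=0$ for all flat sections $v$. This holds since $\beta$
has no other boundary. By the Riemann--Roch theorem the forms with $s=k=0$ span
a space of dimension $h^0+d(\gamma-1)+\ell/2$, while the Euler characteristic
gives $\dim\PP=2h^0+2d(\gamma-1)+\ell$. By uniqueness this space maps
injectively, hence bijectively, to $\PP/\Lambda$. Adding a suitable element of
it we can therefore satisfy \refbr{norm}.

The regular part of $\om_{s,\beta}$ has the form $t=Ms+m$, where $m$ is the
regular part of $\om_{0,\beta}$. By eq.~\refbr{bil}, $M$ is symmetric and
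$s\cdot m=-\int_\beta\om_{s,0}$. We define the geometrical vertex by
$\langle W_\Sigma|s,k\rangle=e^F$, where
\begin{equation}\label{F}
F=\frac12\Big(s\cdot t-\int_\beta\om_{s,\beta}\Big)
=\frac12s\cdot Ms+s\cdot m-\frac12\int_\beta\om_{0,\beta}.
\end{equation}
The relation $\partial F/\partial s=t$ is the usual overlap condition: on every
leg the expectation value of $i\partial\hat x\,dz$ is the same global form
$\om_{s,\beta}$.

To write $F$ with contour integrals, let $B(z,w)v\,dz$ be the normalized form
without flow whose only singularity is $v\,dz/(z-w)^2$, at an extra untwisted leg
$w$. This is the propagator. Let $\phi=-\sum_rs_{i,r}z_i^{-r}/\sqrt r$ be the
eigenvalue of the annihilation part of $i\hat x$ on leg $i$. Eq.~\refbr{bil}
gives $\om_{s,0}(w)\cdot v=-\oint\frac{dz}{2\pi i}\,\phi(z)\cdot B(z,w)v$, where
the contour encircles all legs. Hence
\begin{equation}\label{closed}
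F=\frac12\oint\frac{dw}{2\pi i}\oint\frac{dz}{2\pi i}\,\phi(z)\cdot B(z,w)\phi(w)
-\frac1{2\pi i}\oint\phi\cdot\om_{0,\beta}-\frac12\int_\beta\om_{0,\beta}.
\end{equation}

The basic example is the dual vertex, a sphere with twists $g$ and $g^{-1}$ at
$z=a$ and $z=b$ and an untwisted leg at infinity. Here $\PP=0$. Write
$g=e^{2\pi i\Theta}$, with the eigenvalues of $\Theta$ in $[0,1)$. Inspection of
the singularities shows that
\begin{equation}\label{dual}
B(z,w)=\partial_w\frac{U(z)U(w)^{-1}}{z-w},\qquad
U(z)=(z-a)^{\Theta-1}(z-b)^{-\Theta}.
\end{equation}
For $g=-1$, $a=-\la$ and $b=0$ this satisfies
$\la\partial_\la B=\partial_z(1+\la/z)^{-1/2}\,\partial_w(1+\la/w)^{-1/2}$. In
the coordinate $1/z$ the block of $M$ on the untwisted leg is therefore
\begin{equation}\label{S}
{\cal S}_{mn}=\frac{\sqrt{mn}}{m+n}\binom{-1/2}{m}\binom{-1/2}{n}\la^{m+n},
\end{equation}
which is the matrix $-\sqrt{mn}\,D_{mn}$ of ref.~\cite{ENW}. The forms
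$d(z^{-1}+\la^{-1})^{-r}$ and $k\,dz/\sqrt{z(z+\la)}$ give in the same way the
quantities $V^{(r)}_m$, $D_{0m}$ and $D_{00}=\log(4/\la)$ of that paper. Our
vertex thus reduces to theirs, written with all legs incoming.

We now sew. Join some of the legs in pairs $(e,\bar e)$, with
$g_{\bar e}=g_e^{-1}$ and $k_{\bar e}=-k_e$. The two legs may lie on the same
component, and a rotation along the line can be absorbed in the frames. We make
the following assumption:
\begin{quote}
($*$) The coordinate discs $|z_i|<1$ of the internal legs are disjoint and
contain no other legs, and the sewing parameters satisfy $0<|q_e|<1$.
\end{quote}
With a value of $\log q_e$ chosen and the ground state energies omitted, sewing
is contraction with the state
\begin{equation}
|q\rangle=\prod_eq_e^{k_e^2/2}\exp\Big(-\sum_{r>0}\frac{q_e^r}{r}\,
\hat c^{(e)}_{-r}\cdot\hat c^{(\bar e)}_{-r}\Big)|k_e,-k_e\rangle .
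\end{equation}
Let $N$ multiply the components of level $r$ by $r$. Let $Q$ exchange $e$ and
$\bar e$ and multiply by $q_e^r$. Fix the external polar part $s_E$ and put
$\om^0=\om_{s_E,\beta}$. As a function of the internal polar part $s$ we have
$F=F^0+s\cdot m_I+\frac12s\cdot M_Is$, where $m_I$ is the regular part of $\om^0$
at the internal legs and $M_I$ is the internal block of $M$.

Apply eq.~\refbr{area} to a finite internal polar part, drop the external terms
and let the internal radii tend to one. In the $\ell^2$ operator norm this gives
\begin{equation}\label{grunsky}
\|M_I\|\leq1 .
\end{equation}
Choose $\rho<1$ with $|q_e|<\rho^2$ for all $e$. Then $A=\rho^NM_I\rho^N$ and
$A'=-\rho^{-N}Q\rho^{-N}$ are symmetric, of trace class and of norm less than
one. Also $\mu=\rho^Nm_I$ is square summable, since the expansion of $\om^0$
converges in the punctured unit discs.

We use the following standard fact \cite{Ber,Ner}. If $A$ and $A'$ are symmetric
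Hilbert--Schmidt operators of norm less than one and $\mu\in\ell^2$, the states
$\exp(\frac12a^\dagger\cdot Aa^\dagger+\mu\cdot a^\dagger)|0\rangle$ and
$\exp(\frac12a^\dagger\cdot A'a^\dagger)|0\rangle$ are normalizable. The first
depends analytically on $\mu$, and their bilinear pairing is
$\det(1-A'A)^{-1/2}\exp(\frac12\mu\cdot(1-A'A)^{-1}A'\mu)$, the root being
defined by the series for the logarithm.

The powers of $\rho$ cancel for each intermediate state. By the Cauchy--Schwarz
inequality the sum over occupation numbers therefore converges absolutely, also
after differentiation with respect to $s_E$. The first step gives
\begin{equation}\label{step1}
\langle W_\Sigma|q\rangle|s_E,k_E\rangle=\Delta^{-1/2}
\exp\Big(F^0+\frac12m_I\cdot s^*+\frac12\sum_ek_e^2\log q_e\Big),
\end{equation}
where
\begin{equation}\label{sstar}
\Delta=\det(1+QM_I),\qquad s^*=-(1+QM_I)^{-1}Qm_I .
\end{equation}
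Since $\|QM_I\|<1$, the determinant never vanishes.

\section{Application of the Bilinear Identity}

The sewn surface $\Sigma_q$ is obtained by removing the discs
$|z_e|,|z_{\bar e}|\leq|q_e|$ and identifying points and frames according to
$\log z_e+\log z_{\bar e}=\log q_e$. It consists of $\Sigma_\rho$, small discs
at the external legs, and the necks $|q_e|/\rho<|z_e|<\rho$. We extend $\beta$
to a flow $\beta_q$ by joining $z_{\bar e}=\rho$ to $z_e=\rho$ through each
neck, along a path on which $\log z_e$ runs from $\log q_e-\log\rho$ to
$\log\rho$.

Let $\PP_q$ be the space $\PP$ of the sewn surface, and let
$\Lambda_q\subset\PP_q$ consist of the classes whose restriction to
$\Sigma_\rho$ lies in $\Lambda$. It is real, and we claim that it is lagrangian.
The sewing circles, carrying invariant vectors, are dual to an isotropic
subspace ${\cal C}\subset\PP_q$. The classes in ${\cal C}^\perp$ are exact on
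the necks, and so have representatives supported in $\Sigma_\rho$. Restriction
therefore maps ${\cal C}^\perp$ onto $\PP$ and preserves the symplectic form.
Its kernel must be the radical of ${\cal C}^\perp$, which is ${\cal C}$. Thus
$\PP={\cal C}^\perp/{\cal C}$ and the claim follows. If the pieces are dual
vertices and untwisted spheres, then $\PP=0$ and the normalization simply says
that $\oint v\cdot\om=2\pi i\,v\cdot k_e$ on each sewing circle, for all
invariant $v$.

Instead of inverting $1+QM_I$, we show that the geometry supplies the solution
$s^*$. Let $\om$ be the normalized form on $\Sigma_q$ with polar part $s_E$ and
flow $\beta_q$. On $\Sigma_\rho$ it is normalized with flow $\beta$. At the
internal legs it has a square summable polar part $s$ and a regular part $t$.
Comparing the expansions \refbr{exp} in $z_e$ and in $z_{\bar e}=q_e/z_e$ gives
\begin{equation}\label{match}
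s=-Qt,\qquad f_e=f_{\bar e}+k_e\log q_e .
\end{equation}
The difference $\eta=\om-\om^0$ is normalized without flow on $\Sigma_\rho$. It
has internal polar part $s$ and no external one. Applying eq.~\refbr{bil} to
$\eta$ and $\om_{s',0}$, for arbitrary finite internal $s'$, shows that the
internal regular part of $\eta$ is $M_Is$. Hence $t=M_Is+m_I$, and
eq.~\refbr{match} gives $s=s^*$.

Next we apply eq.~\refbr{bil} to $\om^0$ and $\eta$. If $t_E[\eta]$ denotes the
external regular part of $\eta$, this gives
\begin{equation}\label{e1}
m_I\cdot s^*=s_E\cdot t_E[\eta]-\int_\beta\eta .
\end{equation}
By eq.~\refbr{match}, the part of $\beta_q$ in the neck $e$ contributes
$k_e\cdot f_e(\rho)+k_{\bar e}\cdot f_{\bar e}(\rho)-k_e^2\log q_e$ to
$\int_{\beta_q}\om$. Comparison with eq.~\refbr{reg} yields
\begin{equation}\label{e2}
\int_{\beta_q}\om=\int_\beta\om-\sum_ek_e^2\log q_e .
\end{equation}
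Now $2F^0=s_E\cdot t_E[\om^0]-\int_\beta\om^0$. By eqs.~\refbr{e1} and
\refbr{e2} the exponent in eq.~\refbr{step1} is therefore
$\frac12(s_E\cdot t_E[\om]-\int_{\beta_q}\om)$, which is the exponent \refbr{F}
for the surface $\Sigma_q$.

The determinant can also be expressed through the propagator $B$ of $\Sigma_q$.
Let $w$ lie in the neck $e$, use the coordinate $z=z_e$, and let $B_e$ be the
propagator \refbr{dual} with twist $g_e$, $a=0$ and $b\rightarrow\infty$:
\[
B_e=\sum_{r>0}r\,z^{-r-1}w^{r-1}P_{-r}\quad(|z|>|w|),\qquad
B_e=\sum_{r>0}r\,z^{r-1}w^{-r-1}P_r\quad(|z|<|w|).
\]
At the two ends of the neck $B_ev\,dz$ has no regular part, and its polar part
$\sigma$ has the components $\sigma_{e,r}=\sqrt r\,w^{r-1}P_{-r}v$ and
$\sigma_{\bar e,r}=-\sqrt r\,q_e^rw^{-r-1}P_rv$. Let $s$ and $t$ now refer to
$Bv\,dz$. As before $t=M_Is$. Since $R_e=B-B_e$ is regular in the neck, the
matching condition reads $s-\sigma=-Qt$. Thus $s-\sigma=-Y\sigma$ with
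$Y=QM_I(1+QM_I)^{-1}$, and
\[
R_e(z,w)v=-\sum_{r>0}\sqrt r\left[(Y\sigma)_{e,r}\,z^{-r-1}
-q_e^{-r}(Y\sigma)_{\bar e,r}\,z^{r-1}\right].
\]
Only the diagonal blocks of $Y$ contribute to the coefficient of $z^{-2}$ in
$\tr\,R_e(z,z)$. This coefficient is $-\Tr(N_eY)$, where $N_e$ is the part of $N$
acting on the legs $e$ and $\bar e$. On the other hand
$q_e\partial_{q_e}Q=N_eQ$, so that $q_e\partial_{q_e}\log\Delta=\Tr(N_eY)$.

We have proved the following. {\em For any surface, any flat $O(d)$ bundle and
any pairing of legs satisfying $(*)$, the sum over intermediate states converges
absolutely for all external Fock states, and
\begin{equation}\label{main}
\langle W_\Sigma|q\rangle=\Delta^{-1/2}\,\langle W_{\Sigma_q}|,
\end{equation}
where $W_{\Sigma_q}$ is given by eq.~\refbr{closed} on the sewn surface. The
function $\Delta$ has no zeros and is determined by
\begin{equation}\label{stress}
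q_e\frac{\partial}{\partial q_e}\log\Delta
=-\oint\frac{dz}{2\pi i}\,z\,\tr\,R_e(z,z)
\end{equation}
together with $\Delta\rightarrow1$ as all $q_e\rightarrow0$.}
Eq.~\refbr{stress} is the stress tensor prescription of ref.~\cite{DFMS}, here
derived from sewing.

The loop momenta can be integrated afterwards. Indeed, for a flow $\beta$ on
$\Sigma_q$ without external momenta, the symplectic product of
$\om_{0,\beta}-2\pi i\delta_\beta$ with its complex conjugate vanishes. This
gives ${\rm Re}\int_\beta\om_{0,\beta}
=\frac{i}{4\pi}\int\om_{0,\beta}\wedge\bar\om_{0,\beta}$, which is positive
whenever some $k_e\neq0$. The gaussian in the loop momenta is therefore damped.

\section{The Closed Form of the Vertex}

We now sew $n\geq2$ dual vertices, with arbitrary twists
$g_j=e^{2\pi i\Theta_j}$, to an untwisted sphere. Let $D_j$ be disjoint closed
discs in the $z$-plane, with boundaries $C_j$, and let the twisted legs $a_j$
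and $b_j$ lie inside $D_j$. We take $D_j$ as the unit disc of the $j$-th leg of
the untwisted sphere, with affine coordinate $z_j$. The untwisted leg of the
$j$-th dual vertex gets the coordinate $q_j/z_j$, with $q_j<1$ close to one.
Then ($*$) holds, and $\Sigma_q$ is the $z$-sphere cut from $a_j$ to $b_j$. Let
$U_j$ be the matrix in eq.~\refbr{dual} for the $j$-th cut, with
$zU_j\rightarrow1$ at infinity.

The answer will be expressed through a matrix $U(z)$, holomorphic and invertible
in the cut plane, such that
\begin{equation}\label{RH}
U=U_jH_j\ \mbox{ in }D_j,\qquad z^nU(z)\rightarrow1\ \mbox{ as }z\rightarrow\infty,
\end{equation}
with $H_j$ holomorphic and invertible in $D_j$. This is a Riemann--Hilbert
problem on the fixed circles $C_j$, with data holomorphic in the points
$(a,b)$. When all $a_j=b_j$ it is solved by $U=\prod_j(z-b_j)^{-1}$. By the
analytic Fredholm theorem it has a unique solution, holomorphic in $(a,b)$,
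outside a proper analytic subset which does not meet the locus $a=b$. We work
outside this subset. For commuting twists simply $U=\prod_jU_j$. Define
\begin{equation}
\Pi_{lm}=\oint_{C_l}\frac{dz}{2\pi i}\,z^mU(z),\qquad
I_l(w)=\oint_{C_l}\frac{dz}{2\pi i}\,\frac{U(z)}{z-w},
\end{equation}
for $l=1,\ldots,n$ and $m=0,\ldots,n-1$.

The $nd\times nd$ matrix $\Pi$ is invertible. To see this, note that a form
$U\sum_mz^mp_m\,dz$ has no polar part, and can have residues only at infinity
and at the $a_j$. If its periods on all $C_l$ vanish, so do these residues, and
the form is zero by eq.~\refbr{area}.

Let $k_l$ be the momentum through $C_l$, with $\sum_lk_l=0$. We let the legs
$b_l$ carry no momentum, which is automatic if $g_l$ has no fixed vector. For
$w$ outside the discs we then have
\begin{align}
\om_{0,\beta}&=U(z)\sum_{m,l}z^m(\Pi^{-1})_{ml}\,k_l\,dz,\label{om}\\
B(z,w)&=\partial_w\bigg\{U(z)\Big[\frac1{z-w}
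-\sum_{m,l}z^m(\Pi^{-1})_{ml}I_l(w)\Big]U(w)^{-1}\bigg\}.\label{B}
\end{align}
The first form has the required periods. The expression in braces has zero
periods on the $C_l$ and residue $1$ at $z=w$. Its residue at infinity is
therefore $-1$, and this pole is removed by $\partial_w$. Both formulas now
follow by uniqueness.

It remains to compute $\Delta$. The matrix $M_I$ is the direct sum of a part
$M_{\rm sph}$ from the untwisted sphere and a part $M_{\rm dual}$ from the dual
vertices, and $Q$ exchanges the two sets of legs. Hence $\Delta=\det(1-\KK)$
with $\KK=QM_{\rm dual}QM_{\rm sph}$. A polar part at the $j$-th leg of the
sphere is a form $\chi_j$ holomorphic outside $D_j$, infinity included. The
operator $M_{\rm sph}$ produces the forms $\varphi_j=\sum_{l\neq j}\chi_l$ in
$D_j$. The dual vertex then returns the form $T_j\varphi_j$, holomorphic outside
the cut, for which $\varphi_j+T_j\varphi_j$ is twisted and has no polar part or
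residue at $a_j$ and $b_j$. Explicitly, for $z$ outside $D_j$,
\begin{equation}\label{T}
(\KK\chi)_j=T_j\varphi_j,\qquad
T_j\varphi(z)=\oint_{C_j}\frac{dw}{2\pi i}\,
\frac{U_j(z)U_j(w)^{-1}}{w-z}\,\varphi(w).
\end{equation}
Indeed this is $O(z^{-2})$ at infinity, and continuation across $C_j$ gives
\begin{equation}\label{h}
\varphi+T_j\varphi=U_jh,\qquad
h(z)=\oint_{C_j}\frac{dw}{2\pi i}\,\frac{U_j(w)^{-1}\varphi(w)}{w-z},
\end{equation}
with $h$ holomorphic inside $D_j$.

We vary one end point $a=a_j$, and drop the index on $\Theta_j$ and $H_j$.
Differentiation of eq.~\refbr{T} gives an operator of finite rank,
\[
\partial_aT_j\varphi=\psi\,(1-\Theta)\,h(a),\qquad \psi(z)=\frac{U_j(z)}{z-a}.
\]
It follows that $\partial_a\log\Delta=-\tr[(1-\Theta)h(a)]$, where $h$ is now
the matrix obtained from eq.~\refbr{h} for the matrix-valued solution of
$\chi_l=\delta_{lj}\psi+T_l\varphi_l$.

The sum $\chi=\sum_l\chi_l$ of this solution has zero periods and is
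$O(z^{-2})$. In $D_l$, $l\neq j$, it is $U_l$ times a holomorphic matrix, and in
$D_j$ it equals $U_j[(z-a)^{-1}+h]$. Thus $U^{-1}\chi$ is rational, and
\[
\chi=U(z)\Big[\frac1{z-a}+\sum_{m=0}^{n-1}(z-a)^mp_m\Big]H(a)^{-1}.
\]
Replace $z^m$ by $(z-a)^m$ in the definition of $\Pi$, which leaves $\det\Pi$
unchanged. The period conditions then give $p=-\Pi^{-1}I(a)$. Expanding at $z=a$
we find $h(a)=H'H^{-1}+Hp_0H^{-1}$, and so
\begin{equation}\label{dDelta}
\partial_a\log\Delta=\tr[(\Theta-1)H'H^{-1}](a)+\tr(p_0A_a),\qquad
A_a=H(a)^{-1}(\Theta-1)H(a).
\end{equation}

Both terms can be integrated. By eq.~\refbr{RH} and Liouville's theorem,
\begin{equation}\label{lax}
U^{-1}\partial_zU=\sum_x\frac{A_x}{z-x},\qquad
U^{-1}\partial_xU=-\frac{A_x}{z-x},
\end{equation}
where $x$ runs over the $2n$ end points. Differentiate $\Pi$ with the basis
polynomials held fixed. Then $\partial_a\Pi_{l0}=-I_l(a)A_a$, and
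$\partial_a\Pi_{lm}=-\Pi_{l,m-1}A_a$ for $m>0$. The latter terms do not
contribute to the trace of $\Pi^{-1}\partial_a\Pi$, so that
\begin{equation}\label{dPi}
\partial_a\log\det\Pi=\tr(p_0A_a).
\end{equation}

The compatibility conditions of eqs.~\refbr{lax} are the Schlesinger equations.
On their solutions the equations
\begin{equation}
\partial_x\log\tau=\frac12\mathop{\rm Res}_{z=x}\tr\,(U^{-1}\partial_zU)^2
=\sum_{x'\neq x}\frac{\tr(A_xA_{x'})}{x-x'}
\end{equation}
are integrable and define the isomonodromic tau function up to a constant factor
\cite{JMU}. Put $\hat\tau=\tau\prod_j(a_j-b_j)^{-\tr\,\Theta_j(1-\Theta_j)}$.
Inserting $U=U_jH_j$ in the residues gives
\begin{equation}\label{dtau}
d\log\hat\tau=\sum_j\Big(\tr[(\Theta_j-1)H_j'H_j^{-1}](a_j)\,da_j
-\tr[\Theta_jH_j'H_j^{-1}](b_j)\,db_j\Big).
\end{equation}
This form is regular on the locus $a=b$. There
$H_j=\prod_{i\neq j}(z-b_i)^{-1}$, and the form restricts to the logarithmic
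differential of $\prod_{i<l}(b_i-b_l)^d$. We fix the constant by requiring
$\hat\tau$ to equal this product at $a=b$.

By eqs.~\refbr{dDelta}, \refbr{dPi} and \refbr{dtau}, the ratio
$\Delta/(\hat\tau\det\Pi)$ is independent of all the $a_j$. At $a=b$ we have
$T_j=0$ and $\Delta=1$, while the Vandermonde formula gives
$\det\Pi=\prod_{i<l}(b_i-b_l)^{-d}$. The ratio is therefore one near this locus,
and by analytic continuation wherever $U$ exists. We conclude that {\em for
arbitrary $g_1,\ldots,g_n\in O(d)$ the sewn vertex with $2n$ twisted legs is
$\Delta^{-1/2}e^F$, where $F$ is given by eqs.~\refbr{closed}, \refbr{om} and
\refbr{B}, and}
\begin{equation}\label{det}
\Delta=\hat\tau\,\det\Pi .
\end{equation}
A twist field has weight $\frac14\tr\,\Theta_j(1-\Theta_j)$. If each dual vertex
is multiplied by the corresponding two-point function, the prefactor becomes
simply $(\tau\det\Pi)^{-1/2}$.

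For commuting twists, with $\Theta_j'=1-\Theta_j$, eq.~\refbr{dtau} integrates to
\begin{equation}
\hat\tau=\prod_{i<l}(a_i-a_l)^{\tr\,\Theta_i'\Theta_l'}
(a_i-b_l)^{\tr\,\Theta_i'\Theta_l}(b_i-a_l)^{\tr\,\Theta_i\Theta_l'}
(b_i-b_l)^{\tr\,\Theta_i\Theta_l},
\end{equation}
and eq.~\refbr{det} takes the form familiar from abelian twist correlators
\cite{DFMS,Zam,ADGN}.

Let us return to the configuration of ref.~\cite{ENW}. Two dual vertices with
$g=-1$ and cuts $(-\la,0)$ and $(-\infty,-\la^{-1})$, $0<\la<1$, are sewn
directly along the unit circle. After a rescaling of the local coordinates ($*$)
holds, so eq.~\refbr{main} applies. Let $K$ and $E$ be the complete elliptic
integrals of modulus $\la$, let $K'=K(\sqrt{1-\la^2})$, and put
$y^2=z(z+\la)(1+\la z)$. Since $dz/y$ has period $4iK$ around the inner cut and
$\int_0^\infty dz/y=2K'$, we have
\begin{equation}\label{four1}
\om_{0,\beta}=\frac{\pi k}{2K}\frac{dz}{y},\qquad
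-\frac12\int_\beta\om_{0,\beta}=-\frac{\pi K'}{2K}\,k^2 .
\end{equation}
With $X_+=(z+\la)/y$ and $X_-=z/y$, the propagator is
\begin{equation}\label{four2}
B(z,w)=\frac{1}{2(z-w)^2}\sum_\pm A_\pm
\left(\frac{X_\pm(z)}{X_\pm(w)}+\frac{X_\pm(w)}{X_\pm(z)}\right),\qquad
A_+=1-A_-=\frac{1-E/K}{\la^2}.
\end{equation}
Indeed, for any $A_+=1-A_-$ the right hand side is symmetric and has the correct
singularities, so it differs from $B$ by a multiple of $1/y(z)y(w)$. Its leading
term as $w\rightarrow\infty$ is proportional to $w^{-3/2}(z+\la A_+)/y(z)$. The
substitution $z=-\la\sin^2\theta$ shows that the period of this term vanishes
for the stated $A_+$, and then the multiple is zero. Up to the normalization of
the contour integrals, eqs.~\refbr{four1} and \refbr{four2} are the expressions
proposed in ref.~\cite{ENW}, which are thereby proved at all levels.

In this configuration the determinant is explicit also for two arbitrary
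involutions $g_1,g_2\in O(d)$. The matrices $2\Theta_j$ are then orthogonal
projections, and $\Delta=\det(1-{\cal S}^2\otimes4\Theta_1\Theta_2)$. The
non-zero eigenvalues of $4\Theta_1\Theta_2$ are $\cos^2\theta_\alpha$, where the
$\theta_\alpha$ are principal angles between the two reflected subspaces. We
thus need the whole spectrum of the matrix \refbr{S}.

Put $\nu=e^{-\pi K'/K}$. The function
$u=\exp\big(\frac{\pi}{2K}\int_1^zdz/y\big)$ maps the twice cut sphere onto the
annulus $\nu^{1/2}<|u|<\nu^{-1/2}$ and satisfies $u(1/z)=1/u(z)$. Opposite
points of the inner cut correspond to $u$ and $\nu/u$. Hence
$f_m=u^m+\nu^mu^{-m}$ is holomorphic across this cut, whereas
\begin{equation}
f_m(z)-\mu_mf_m(1/z)=\frac{1-\nu^{2m}}{1+\nu^{2m}}\,(u^m-\nu^mu^{-m}),\qquad
\mu_m=\frac{2\nu^m}{1+\nu^{2m}},
\end{equation}
is bounded and changes sign across it. In the coordinate $1/z$ the differential
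of the left hand side has $t=\mu_ms$. Therefore $\mu_m$ is an eigenvalue of
${\cal S}$ for every $m\geq1$.

There are no others. The function $f_m$ is a polynomial of degree $m$ in
$u+\nu/u$, which maps the complement of the outer cut conformally onto an
ellipse. By Runge's theorem, linear combinations of $1$ and the $f_m$
approximate any polynomial in $z$ uniformly near the closed unit disc. The
eigenvectors thus span a dense subspace of $\ell^2$, and ${\cal S}$ is real and
symmetric. Jacobi's product formulas for the theta functions of nome $\nu$ now
give
\begin{equation}\label{theta}
\Delta=\prod_\alpha\prod_{m\geq1}
\left(1-\frac{\cos^2\theta_\alpha}{\cosh^2(m\pi K'/K)}\right)
=\prod_\alpha\frac{\vartheta_1(\theta_\alpha)}{\vartheta_2(0)\sin\theta_\alpha}.
\end{equation}
At $\theta_\alpha=0$ each factor becomes
$\vartheta_3(0)\vartheta_4(0)=\frac2\pi(1-\la^2)^{1/4}K$, the determinant of
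refs.~\cite{SW,ENW}. If some $\theta_\alpha/\pi$ is irrational, the twist group
is infinite and non-abelian.

\section{Conclusions}

We have shown that twisted scalar vertices can be sewn for any number of legs
and loops and any twists in $O(d)$. Two consequences of Stokes' theorem take the
place of the level by level algorithm. The area identity gives convergence, and
the bilinear identity shows that the inverse of the infinite-dimensional matrix
is furnished by the normalized forms of the sewn surface. For $n$ dual vertices
on the sphere the determinant is given by eq.~\refbr{det}. This settles, for
free scalars, the questions about proof, further legs, twisted loops and higher
twists raised in ref.~\cite{ENW}.

Some limitations should be noted. For general non-commuting twists the closed
form involves the solution of the problem \refbr{RH}, which is not elementary.
With loops, $\Delta$ is fixed by eqs.~\refbr{sstar} and \refbr{stress}, but we
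have not obtained an analogue of eq.~\refbr{det}. Finally, we have treated
chiral vertices with given momentum flow. Assembling them into modular invariant
orbifold amplitudes also requires the lattice sums and their cocycle factors,
which we have not discussed.

\end{document}
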